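# A duality proof of the corona theorem for square Cantor sets with thin gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handy's theorem states that the corona theorem holds in the complement of a square Cantor set whose gap ratios satisfy $\delta_n=o(1/\log\log n)$. We give a proof that uses only Carleson's theorem for the disc and textbook analysis. The same proof allows any iterated logarithm in place of $\log\log n$, and does not need the ratios to be monotone.

## 1. Introduction

Let $\frac14<\lambda_n<\frac12$, $\delta_n=1-2\lambda_n$ and $\sigma_n=\lambda_1\cdots\lambda_n$. Starting from $E^0=[0,1]$, form $E^n$ by deleting from each interval of $E^{n-1}$ the middle open interval of length $w_n=\delta_n\sigma_{n-1}$. Then $K^n=E^n\times E^n$ consists of the $4^n$ *squares of generation $n$*, each of side $\sigma_n$. Put
$$E=\bigcap E^n,\qquad K=E\times E,\qquad \Omega=\widehat{\mathbb C}\setminus K.$$
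Let $L_1(x)=\log_2(2+x)$ and $L_{k+1}=L_1\circ L_k$. On $[0,\infty)$ these functions are increasing, concave and at least $1$.

**Theorem.** *Suppose that $\delta_n=O(1/L_k(n))$ for some $k$. If $f:\Omega\to\mathbb C^m$ is holomorphic and $0<\eta\le|f|\le1$, then there is a holomorphic $g:\Omega\to\mathbb C^m$ with*
$$f_1g_1+\dots+f_mg_m=1,\qquad |g|\le C(m,\eta,K).$$

**Previous results.** The corona theorem is known for the disc (Carleson [1]), for Denjoy domains (Garnett and Jones [4]), and for complements of homogeneous subsets of Lipschitz graphs (NewDelman [8]). For square Cantor sets, Jones settled the case $\sum\delta_n<\infty$ (unpublished; see [5] and the criterion in [7]). The best result I know is Handy's [5, Theorem 1.1], which assumes that $\lambda_n$ is nondecreasing and $\delta_n=o(1/\log\log n)$. I know of no other proof of it.

**What is new.** The case $k=2$ contains Handy's theorem, and the statement for larger $k$ appears to be new. Constant ratios are not covered.

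Handy constructs nearly matching local solutions, one generation after another. This uses conformal maps and extremal length estimates, special outer functions, Carleson's interpolation theorem, Varopoulos's interpolating functions and Jones's $\bar\partial$-formula. The argument also uses the corona theorem for finitely connected domains. We need none of these, and no result of [5]. (In the arXiv version of [5], each local solution comes from a $\bar\partial$-problem whose data involve the earlier ones. I could not verify the assertion that their norms stay bounded. No such recursion occurs here.)

Our proof has two parts. A partition of unity solves the problem on bands around $K$ that span about $1/\delta_n$ dyadic scales. Duality then reduces a band of $T$ scales to bands of $O(\log T)$ scales. Applying the reduction twice gives Handy's $\log\log n$.

**Borrowed ideas.** The rapidly decaying Cauchy kernel comes from rational approximation [2, 11], and a version appears in [5]. Antisymmetric corrections are due to Hörmander [6]. Duality is classical in the corona problem [3, Chapter VIII], and martingales were brought to it by Varopoulos [10]. The use of doubling scales for an arbitrary measure is standard in non-homogeneous harmonic analysis [9].

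The one substantial result we cite is the following.

**Carleson's theorem** ([1]; [3, Chapter VIII]). *The conclusion of the Theorem holds on the unit disc, with a bound $C(m,\eta)$.*

By conformal invariance it holds, with the same bound, on every open subset of $\widehat{\mathbb C}$ whose complement is connected and has more than one point.

**Conventions.** Fix $f$, with $m\ge2$. Constants $C$ depend only on $m,\eta,K$. Vectors are columns, $v\cdot w=v^{\mathsf T}w$, and $v\wedge w=vw^{\mathsf T}-wv^{\mathsf T}$. Note that $f\cdot Uf=0$ for every antisymmetric matrix $U$. A *solution* on a set is a holomorphic $g$, defined near that set, with $f\cdot g=1$. Curve integrals written without a differential are with respect to arc length.

## 2. Level curves and a Cauchy kernel

Let $d(x+\mathrm iy)=\max\{\operatorname{dist}(x,E),\operatorname{dist}(y,E)\}$. For $0<t\le1$ let $E_t$ be the closed $t$-neighbourhood of $E$. The set $\{d\le t\}=E_t\times E_t$ is a finite union of disjoint closed rectangles, called *cells*. Let $\Gamma_t$ be its positively oriented boundary. Since $|\nabla d|=1$ almost everywhere in $\Omega$, area decomposes as arc length on $\Gamma_t$ times $dt$.

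Let $n(t)$ be the largest $n$ with $w_n>2t$, or $0$ if there is none, and put $\ell(t)=\sigma_{n(t)}$. Then $\ell$ is nondecreasing, $\ell(t)\ge t$, and $\ell(t)\to0$ as $t\to0$. The intervals of generation $n(t)$ lie in $E_t$, and siblings lie in different components. So each component of $E_t$ contains one or two of them, and has length between $\ell(t)+2t$ and $6\ell(t)$. This has three consequences.

* Cells have diameter at most $9\ell(t)$.

* $\Gamma_t$ has length at most $4t$ in each square of a grid of mesh $t$. Hence, for $x\in\mathbb C$, $\Lambda\ge0$ and $N\ge3$,
$$\frac1t\int_{\Gamma_t\setminus B(x,\Lambda t)}\Big(1+\frac{|z-x|}{t}\Big)^{-N}|dz|\le C(1+\Lambda)^{2-N}.\tag{1}$$

* **Path property.** Any $z,z'\in\{d>t\}$ can be joined in that set by a path of length at most $10|z-z'|$. Indeed, the set is a union of full horizontal and vertical lines. The claim is clear unless $z,z'$ lie on parallel lines separated by a component of $E_t$. In that case $\ell(t)\le|z-z'|$, and the set contains a perpendicular line within $4\ell(t)$ of $z$.

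Write $\rho_z(\zeta)=(1+|\zeta-z|/d(z))^{-1}$. Since $\delta_n\to0$, we have $\lambda:=\min\lambda_n>\frac14$. Define $\alpha\in(0,1)$ by $\lambda^{1+\alpha}=\frac14$.

**Lemma 1.** *Let $N\ge3$ be an integer and $0<d(z)\le1$. There is a function $\Phi_z$, depending measurably on $z$, such that $\Phi_z(\zeta)-1/(\zeta-z)$ is holomorphic in $\Omega$ and*
$$|\Phi_z(\zeta)|\le C_N\frac{\rho_z(\zeta)^N}{|\zeta-z|}\qquad(\zeta\in\mathbb C\setminus\{z\}),\tag{2}$$
$$|\Phi_z(\zeta)-\Phi_z(\xi)|\le C_N\frac{\rho_z(\zeta)^N}{d(z)}\Big(\frac{|\zeta-\xi|}{d(z)}\Big)^{\alpha}\qquad\big(\xi\in K,\ |\zeta-\xi|\le\tfrac12d(z)\big).\tag{3}$$

*Proof.* Write $d=d(z)$. Choose $x\in K$ with $|z-x|\le\sqrt2d$, and a square $Q\ni x$ of the construction with side in $[d/40,d/10]$. Let $\mu$ be the probability measure on $K\cap Q$ giving mass $4^{-j}$ to each square $j$ generations below $Q$. By the choice of $\alpha$, every disc of radius $r$ has mass at most $C(r/d)^{1+\alpha}$. Therefore $c(\zeta)=\int(\zeta-\xi)^{-1}d\mu(\xi)$ satisfies
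$$|c(\zeta)|\le \frac{C\rho_z(\zeta)}d,\qquad |c(\zeta)-c(\zeta')|\le\frac Cd\Big(\frac{|\zeta-\zeta'|}{d}\Big)^\alpha .$$
For the second bound, split the integral at $|\xi-\zeta|=2|\zeta-\zeta'|$. Also $|(z-x)c(z)-1|\le\sqrt2/10$, so $|c(z)|\ge1/(2d)$. Take
$$\Phi_z(\zeta)=\frac{(c(\zeta)/c(z))^N}{\zeta-z}.\qquad\blacksquare$$

For a finite positive measure $\mu$ put $P_N\mu(z)=d(z)^{-1}\int\rho_z^N\,d\mu$. By (1),
$$\int_{\Gamma_t}P_N\mu\le C\|\mu\|.\tag{4}$$

Let $[u]_\Gamma$ denote the measure $|u|\,|d\zeta|$ on $\Gamma$. Suppose that $u$ is holomorphic near the closed region between $\Gamma_s$ and $\Gamma_{s'}$, and that $2s\le d(z)\le\varepsilon s'$ with $\varepsilon\le\frac12$. On both curves $|\Phi_z|\le C_N\rho_z^{N+1}/d(z)$, and on $\Gamma_{s'}$ we have $\rho_z\le\varepsilon$. So Cauchy's formula gives
$$u(z)=-\frac1{2\pi\mathrm i}\oint_{\Gamma_s}\Phi_z\,u\,d\zeta+O_N\big(\varepsilon P_N[u]_{\Gamma_{s'}}(z)\big),\tag{5}$$
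and the first term on the right is $O_N(P_N[u]_{\Gamma_s}(z))$.

## 3. Bands, and the proof of the Theorem

For an integer $p\ge0$ and a real $T\ge1$, let $q=q(p,T)$ be the least integer with $\ell(2^{-q})\le2^{-p-T}$. Thus $q\ge p+T$. The *band* $R(p,T)$ is the closed region between $\Gamma_{2^{-p}}$ and $\Gamma_{2^{-q}}$. When $p=0$ we omit the outer curve, so the bands $R(0,T)$ contain $\infty$ and exhaust $\Omega$.

Let $M(p,T)$ be the infimum of $\max_{R(p,T)}|g|$ over all solutions $g$ on $R(p,T)$. It is nondecreasing in $T$.

**Proposition A.** $M(p,T)\le C\big(1+T/L_k(p)\big)$.

**Proposition B.** *With $A=4+6/\alpha$,*
$$M(p,T)\le C\sup\big\{M(p',AL_1(j))^2:\ 0\le j<T,\ p'\ge p+j\big\}.$$

*Proof of the Theorem.* Let $(S_i)$ be the statement that $\sup_pM(p,bL_i(p))<\infty$ for every $b\ge1$. Proposition A gives $(S_k)$. If $j<bL_i(p)$ and $p'\ge p$, then $L_1(j)\le bL_{i+1}(p')$. So Proposition B shows that $(S_{i+1})$ implies $(S_i)$, and $(S_1)$ follows. One more application gives, for every $T$,
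$$M(0,T)\le C\sup_{p'}M(p',AL_1(p'))^2<\infty.$$
Let $T\to\infty$ and use Montel's theorem. ∎

*Proof of Proposition A.* Let $Z_n$ be the union of $K$ and the diagonals of all squares of generation at least $n$. Its intersection with each square of generation $n$ is compact, connected, and contains the corners. Hence the open sets
$$D_{-1}=\widehat{\mathbb C}\setminus Z_0,\qquad D_n=\operatorname{int}K^n\setminus Z_{n+1}\quad(n\ge0)$$
have connected complements. Carleson's theorem gives solutions $\gamma_n$ on $D_n$ with $|\gamma_n|\le C$.

Within each square of generation $n$, the set $Z_n\setminus Z_{n+1}$ lies in the concentric square of side $w_{n+1}<\sigma_n/2$. Choose $\chi_n\in C_c^\infty(\operatorname{int}K^n)$ equal to $1$ near these central squares, with $0\le\chi_n\le1$ and $|\nabla\chi_n|\le C/\sigma_n$. Put
$$\phi_{-1}=\gamma_{-1},\qquad \phi_n=\chi_n\gamma_n+(1-\chi_n)\phi_{n-1}.$$
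Then $\phi_n$ is smooth off $Z_{n+1}$, and the sequence stabilizes locally in $\Omega$. Since we take convex combinations, the limit $\phi$ satisfies
$$f\cdot\phi=1,\qquad|\phi|\le C,\qquad|\bar\partial\phi|\le C\sum_{n\ge0}\sigma_n^{-1}\mathbf 1_{K^n}.$$
As $K^{n(t)}\subset\{d\le t\}$, we get $|\bar\partial\phi|\le C/\ell(t)$ on $\{d>t\}$.

With $N=3$, define
$$U(\zeta)=\frac1\pi\int_{K^0\cap\{2^{-q-1}<d\le2^{1-p}\}}\Phi_z(\zeta)\,(\bar\partial\phi\wedge\phi)(z)\,dA(z).$$
Near $R(p,T)$ we have $\bar\partial(Uf)=(\bar\partial\phi\wedge\phi)f=\bar\partial\phi$, so $\phi-Uf$ is a solution there. By (2), $\int_{0<d\le t}|\Phi_z(\zeta)|\,dA(z)\le Ct$. Summing over dyadic layers gives
$$|U|\le C\sum_{i=p}^{q+1}\kappa_i,\qquad\text{where }\kappa_i=2^{-i}/\ell(2^{-i})\le1.$$

For $p+T\le i<q$ we have $\kappa_i\le2^{p+T-i}$, so the terms with $i\ge p+T$ have bounded sum. For each of the at most $T+1$ other terms, let $n=n(2^{-i})$. If $n\le i/4$, then $\kappa_i\le2^{-i}4^n\le2^{-i/2}$. If $n>i/4$, then $\kappa_i\le w_n/(2\sigma_n)\le2\delta_n$. In both cases $\kappa_i\le C/L_k(i)\le C/L_k(p)$. ∎

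## 4. Proof of Proposition B

Put $p_0=p$, $p_{j+1}=q(p_j,AL_1(j))$ and $J=\lceil T\rceil$. Then $p_j\ge p+j$ and $\ell(2^{-p_J})\le2^{-p-J}$. So the union $R$ of the consecutive bands $R_j=R(p_j,AL_1(j))$, $0\le j<J$, contains $R(p,T)$.

Let $\gamma_j$ now denote a solution on $R_j$, and suppose that $|\gamma_j|\le M_0$ on $R_j$ for all $j$. Necessarily $M_0\ge1$. Let $M$ be the infimum of the norms of solutions on $R$, which is finite by Proposition A. We must show that $M\le CM_0^2$.

Write $r_j=2^{-p_j}$ and $\Gamma^j=\Gamma_{r_j}$, and call the cells bounded by $\Gamma^j$ the *$j$-cells*. Let $\varepsilon_j$ be the largest power of $2$ not exceeding $(j+1)^{-2}$. Since $\ell(r_j)\le(j+1)^{-A}r_{j-1}$, the choice of $A$ gives
$$r_j\le\operatorname{diam}S\le\varepsilon_j^{2/\alpha}\,r_{j-1}\qquad\text{for every $j$-cell }S,\ j\ge1.\tag{6}$$

### Duality

The solutions on $R$ form a coset of the space of $v$, holomorphic near $R$, with $f\cdot v=0$. By the maximum principle and the Hahn–Banach theorem, there is a $\mathbb C^m$-valued measure $\beta$ on $\partial R$, of norm $1$, which annihilates this space and has $\int g\cdot d\beta=M$ for every solution $g$.

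The entries of $\tau=\beta\wedge f$ therefore annihilate all functions holomorphic near $R$. The antisymmetric matrix function
$$H(z)=\frac1{2\pi\mathrm i}\int\frac{d\tau(\zeta)}{\zeta-z}$$
is holomorphic inside $R$. For $z\in\Gamma^j$ with $0<j<J$, we may replace $1/(\zeta-z)$ by $\Phi_z(\zeta)$. Then (2) and (4) give
$$\int_{\Gamma^j}|H|\le C\qquad(0<j<J).\tag{7}$$

Let $g_j$ be any solutions on the bands $R_j$, and put
$$U(\zeta)=\frac1{2\pi\mathrm i}\sum_{0<j<J}\oint_{\Gamma^j}\frac{(g_j\wedge g_{j-1})(z)}{z-\zeta}\,dz.$$
This function continues analytically across $\Gamma^j$ from either side, and $Uf$ jumps there by $(g_j\wedge g_{j-1})f=g_j-g_{j-1}$. So the functions $g_j-Uf$ fit together into a solution on $R$. Integrating it against $\beta$ and using Fubini's theorem, we obtain
$$M\le\max_j\max_{R_j}|g_j|+\Big|\sum_{0<j<J}\oint_{\Gamma^j}g_j^{\mathsf T}Hg_{j-1}\,dz\Big|.\tag{8}$$
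We are free to choose the $g_j$ depending on $H$.

### A martingale

Let $Y=(H,f_1H,\dots,f_mH)$. It takes values in the finite-dimensional Hilbert space of $(m+1)$-tuples of antisymmetric matrices. For $0<j<J$ and each $j$-cell $S$, write
$$X_S=\oint_{\partial S}Y\,dz=|X_S|\,e_S,\quad|e_S|=1,\qquad\text{and put}\quad V_j=\sum_{j\text{-cells }S}|X_S|.$$
Let $e_j$ be the locally constant function equal to $e_S$ near each $j$-cell $S$. By Cauchy's theorem, $X_S$ is additive when a cell is subdivided. Hence, for $i\le j$,
$$\sum_{j\text{-cells }S}\big(|X_S|-\operatorname{Re}\langle X_S,e_i\rangle\big)=\frac12\sum_{j\text{-cells }S}|X_S|\,|e_S-e_i|^2=V_j-V_i.\tag{9}$$
Thus $V_j$ is nondecreasing, and $V_j\le C$ by (7).

Fix a smooth $\psi$ on $\mathbb R$ with $\psi(s)=1/s$ for $s\ge\eta^2/2$. For a unit vector $e=(e^0,\dots,e^m)$ put
$$a(e)=\psi(1-|e^0|^2)\,\big(\langle e^0,e^1\rangle,\dots,\langle e^0,e^m\rangle\big)^{\mathsf T}.$$
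This map is smooth, and $a(e)=\overline{f(z)}/|f(z)|^2$ whenever $e$ is a complex multiple of $Y(z)$. Define
$$a_i=a(e_i),\qquad G_i=1-a_i\cdot f,\qquad I_{i,j}=\int_{\Gamma^j}|G_i|^2|Y|\quad(0<i<j<J).$$
Then $|G_i|\le C$ and $I_{i,j}\le C$. Since $a$ is Lipschitz,
$$|G_i|\,|Y|\le C\operatorname{dist}(Y,\mathbb Ce_i)=C\,|Y-\langle Y,e_i\rangle e_i|.\tag{10}$$

The following estimate is proved in Section 5.

**Lemma 2.** *For $1\le i<j\le J-3$,*
$$I_{i,j}\le\tfrac12I_{i,j+1}+C(V_{j+2}-V_i+\varepsilon_j).$$

Set $V_j=V_{J-1}$ for $j\ge J$. Iterating the lemma gives, for $j\in\{i+1,i+2\}$ with $j<J$,
$$I_{i,j}\le C\sum_{l\ge0}2^{-l}(V_{i+l}-V_i)+C\varepsilon_i+C2^{i-J}.$$
Since $\sum_i(V_{i+l}-V_i)\le Cl$, it follows that
$$\sum_{i=2}^{J-2}(I_{i,i+1}+I_{i-1,i+1})\le C.\tag{11}$$

### Choice of the local solutions

Take $g_0=\gamma_0$, $g_1=\gamma_1$ and
$$g_{i+1}=(1+G_i)\,a_i+G_i^2\,\gamma_{i+1}\qquad(1\le i\le J-2).$$
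These are solutions because $(1+G_i)(1-G_i)+G_i^2=1$, and they are bounded by $CM_0$. The terms $j=1,2$ of the sum in (8) are $O(M_0^2)$ by (7). For $i\ge2$ we have, on $\Gamma^{i+1}$,
$$g_{i+1}^{\mathsf T}Hg_i=(1+G_i+G_{i-1})\,a_i^{\mathsf T}Ha_{i-1}+O\big(M_0^2(|G_i|^2+|G_{i-1}|^2)|Y|\big).$$
By (11), the remainders contribute $O(M_0^2)$ in total.

In the main term, move the contour from $\Gamma^{i+1}$ to $\Gamma^i$. Fix an $(i-1)$-cell $Q$ and let $b=a(e_Q)$. The $i$-cells $S\subset Q$ contribute $\sum_S|X_S|\Psi(e_S)$, where
$$\Psi(e)=a(e)^{\mathsf T}\Big(3e^0-\sum_{l=1}^m(a(e)+b)_l\,e^l\Big)b.$$
The function $\Psi$ is smooth on the unit sphere, uniformly in $Q$, and $\Psi(e_Q)=0$ by antisymmetry. Taylor's formula gives
$$\Psi(e)=\Lambda(e)+O(|e-e_Q|^2),$$
where $\Lambda$ is real-linear and $\Lambda(e_Q)=0$. The linear parts cancel, since $\sum_S|X_S|\Lambda(e_S)=\Lambda(X_Q)=0$.

By (9), the integral of the main term over $\Gamma^i$ is therefore $O(V_i-V_{i-1})$. These bounds telescope, and (8) gives $M\le CM_0^2$. ∎

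## 5. Proof of Lemma 2

Write $G=G_i$, $e=e_i$, $u=G^2Y$, $r=r_j$ and $\varepsilon=\varepsilon_j=2^{-h}$. A large integer $N$ will be fixed at the end. Constants implied by $\lesssim$ may depend on $N$, but constants $C$ do not. We may assume that $\varepsilon$ is small in terms of $N$, since otherwise $I_{i,j}\le C\lesssim\varepsilon$. By (6), $r_{j+1}\le\varepsilon^2r$ and $r\le\varepsilon^2r_{j-1}$.

Let $S$ range over the $(j+2)$-cells. Choose $z_S\in K\cap S$ and put $D_S=|X_S|-\operatorname{Re}\langle X_S,e\rangle$. With $\delta_z$ denoting a unit point mass, define
$$\mu_0=[Y]_{\Gamma^{j-1}\cup\Gamma^{j+1}\cup\Gamma^{j+2}},\qquad \mu=\sum_S|X_S|\delta_{z_S}+\varepsilon\mu_0,\qquad \nu=\sum_SD_S\delta_{z_S}+\varepsilon\mu_0.$$
By (7) and (9), $\|\mu_0\|+\|\mu\|\le C$ and $\|\nu\|\le V_{j+2}-V_i+C\varepsilon$.

Write $P=P_{N+3}$. Call a radius $t$ *doubling at $x$* if
$$\mu(B(x,2^lt))\le2^{Nl}\mu(B(x,t))\qquad\text{for all integers }l\ge0.$$
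We show that $|u|\lesssim P\nu$ at doubling scales, and that most scales are doubling.

**Step 1.** *On $W=\{r_{j+1}\le d\le r/\varepsilon\}$,*
$$|Y|\lesssim P\mu,\qquad|GY|^2\lesssim P\mu\cdot P\nu.\tag{12}$$

Apply (5), with exponent $N+3$, to $Y$ between $\Gamma^{j+2}$ and $\Gamma^{j-1}$. On each $\partial S$ replace $\Phi_z$ by $\Phi_z(z_S)$. By (3) and (6), the error is $\lesssim\varepsilon P\mu_0(z)$. This gives the first bound.

Do the same for the holomorphic function $Y-\langle Y,e\rangle e$. Its integral around $S$ has norm
$$(|X_S|^2-|\langle X_S,e\rangle|^2)^{1/2}\le(2|X_S|D_S)^{1/2}.$$
The Cauchy–Schwarz inequality and (10) give the second bound.

**Step 2.** *If $t\in[\varepsilon r,r]$ is doubling at $x$, then*
$$|u(z)|\le C_NP\nu(z)\qquad\text{for }z\in\Gamma_t\cap B(x,Nt).\tag{13}$$

Fix such a $z$ and let $B=B(x,t)$. Doubling gives $\int(1+|\zeta-x|/t)^{-N-1}d\mu(\zeta)\lesssim\mu(B)$. Together with (12) and (1), this yields
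$$tP\mu(z)\lesssim\mu(B),\qquad\int_{\Gamma_s\cap4B}|Y|\lesssim\mu(B)\quad(r_{j+1}\le s\le t).\tag{14}$$
If $\nu(4B)\ge\frac12\mu(B)$, then $|u(z)|\lesssim\mu(B)/t\lesssim P\nu(z)$ and we are done. So assume that $\nu(4B)<\frac12\mu(B)$.

We first find a nearby point where $Y$ is large. Note that $d\le r/\varepsilon$ on $4B$. Take a smooth $\varphi$ with $\mathbf 1_{2B}\le\varphi\le\mathbf 1_{3B}$ and $|\nabla\varphi|\le C/t$. On each $(j+1)$-cell, let $\tilde\varphi$ be the value of $\varphi$ at some point of that cell. These cells have diameter at most $\varepsilon t$, so on them $\mathbf 1_B\le\tilde\varphi\le\mathbf 1_{4B}$ and $|\tilde\varphi-\varphi|\le C\varepsilon\mathbf 1_{4B}$. Hence
$$\operatorname{Re}\oint_{\Gamma^{j+1}}\tilde\varphi\,\langle Y,e\rangle\,d\zeta=\sum_S\tilde\varphi(z_S)(|X_S|-D_S)\ge\mu(B)-\nu(4B)>\tfrac12\mu(B).$$
Replacing $\tilde\varphi$ by $\varphi$ and applying Stokes's theorem outside the $(j+1)$-cells, we get
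$$\mu(B)\le C\varepsilon\int_{\Gamma^{j+1}\cap4B}|Y|+\frac Ct\int_{3B\cap\{d>r_{j+1}\}}|Y|\,dA.$$
By (14), the first term is $\lesssim\varepsilon\mu(B)$, and the part of the second term where $d\le\theta t$ is $\lesssim\theta\mu(B)$. Fix $\theta\in(0,1)$ small in terms of $N$. Then there is $z_1\in3B$ with
$$d(z_1)>\theta t,\qquad|Y(z_1)|\gtrsim y:=\mu(B)/t.$$

By the path property, join $z$ to $z_1$ in $\{d>\theta t\}$ by a path of length $\lesssim t$. Let $O$ be the open $\theta t/2$-neighbourhood of this path. On $\overline O$ the function $d$ is comparable to $t$, so $\overline O\subset W$. Also $P\mu$ and $P\nu$ are comparable there to their values at $z$. By (12) and (14),
$$\sup_{\overline O}|Y|\lesssim y,\qquad\sup_{\overline O}|GY|^2\lesssim y\,P\nu(z).$$

Let $v(\zeta)=\int_{\partial O}\log|Y|\,d\omega_\zeta$, where $\omega_\zeta$ is harmonic measure for $O$. Subharmonicity gives $v\ge\log|Y|$. So the nonnegative harmonic function $\log\sup_{\overline O}|Y|-v$ is $\lesssim1$ at $z_1$. By Harnack's inequality along the path, it is $\lesssim1$ at $z$. Thus $\exp v(z)\gtrsim y$. Since $\log|G|$ is subharmonic too,
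$$\log|G(z)|+v(z)\le\int_{\partial O}\log|GY|\,d\omega_z\le\log\sup_{\overline O}|GY|.$$
Therefore $|u(z)|\lesssim|G(z)|^2y\lesssim P\nu(z)$, which is (13).

**Step 3.** *Let $t_l=2^{-l}r$, and let $b(x)$ be the number of $l\in\{1,\dots,h\}$ for which $t_l$ is not doubling at $x$. Then*
$$\mu\{b>4h/N\}\le C\varepsilon^2.\tag{15}$$

Consider the running supremum $\sup_{l'\le l}2^{Nl'}\mu(B(x,t_{l'}))$, with $l'\in\mathbb Z$. In passing from $l-1$ to $l$ it grows by a factor of at most $2^N$, and it does not grow unless $t_l$ is doubling at $x$. Comparing $l=h$ with $l=0$ gives
$$2^{Nb(x)}\mu(B(x,\varepsilon r))\le\sum_{l\ge0}2^{-Nl}\mu(B(x,2^lr)).$$
For $s'\ge s$, covering $B(\zeta,s')$ by squares of side $s/2$ shows that
$$\int\frac{\mu(B(x,s'))}{\mu(B(x,s))}\,d\mu(x)=\int\!\!\int_{B(\zeta,s')}\frac{d\mu(x)}{\mu(B(x,s))}\,d\mu(\zeta)\le C(s'/s)^2\|\mu\|.$$
Since $N\ge3$, we get $\int2^{Nb}\,d\mu\le C\varepsilon^{-2}$. Chebyshev's inequality gives (15).

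**Step 4: averaging over scales.** Let $\mu'=[u]_{\Gamma^{j+1}}$, so that $\|\mu'\|=I_{i,j+1}$ and $\mu'\le C\mu/\varepsilon$. Fix $l\in\{1,\dots,h\}$. Apply (5) to $u$, with exponent $3$ and outer curve $\Gamma^{j-1}$. Taking the inner curve to be $\Gamma_{t_l}$ and using (4) gives
$$I_{i,j}\le C\int_{\Gamma_{t_l}}|u|+C\varepsilon.$$
Taking the inner curve to be $\Gamma^{j+1}$ gives
$$|u|\le CP_3\mu'+C\varepsilon P_3\mu_0\qquad\text{on }\Gamma_{t_l}.$$
Let $F_l$ be the part of $\Gamma_{t_l}$ where $|u|>C_NP\nu$, with $C_N$ as in (13). Using the last bound on $F_l$ only, and then (4), we obtain
$$I_{i,j}\le CC_N\|\nu\|+C\int_{F_l}P_3\mu'+C\varepsilon.$$
If $t_l$ is doubling at $x$, then $F_l$ misses $B(x,Nt)$ by Step 2. So Fubini's theorem and (1) give
$$\int_{F_l}P_3\mu'\le\frac CN\|\mu'\|+C\mu'\{x:\ t_l\text{ is not doubling at }x\}.$$
Now average over $l$. By (15), the last measure has average
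$$\frac1h\int b\,d\mu'\le\frac4N\|\mu'\|+\mu'\{b>4h/N\}\le\frac4N\|\mu'\|+C\varepsilon.$$
Hence
$$I_{i,j}\le\frac CN\,I_{i,j+1}+CC_N\|\nu\|+C\varepsilon.$$
Choose $N$ with $C/N\le\frac12$, and recall that $\|\nu\|\le V_{j+2}-V_i+C\varepsilon$. This proves Lemma 2 and completes the proof of the Theorem. ∎

## References

1. L. Carleson, *Interpolations by bounded analytic functions and the corona problem*, Ann. of Math. **76** (1962), 547–559.
2. J. B. Garnett, *Analytic Capacity and Measure*, Lecture Notes in Math. 297, Springer, 1972.
3. J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.
4. J. B. Garnett and P. W. Jones, *The corona theorem for Denjoy domains*, Acta Math. **155** (1985), 27–40.
5. J. Handy, *The corona theorem on the complements of certain square Cantor sets*, arXiv:0712.1039; J. Anal. Math. **108** (2009), 1–18.
6. L. Hörmander, *Generators for some rings of analytic functions*, Bull. Amer. Math. Soc. **73** (1967), 943–949.
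7. P. W. Jones and D. E. Marshall, *Critical points of Green's function, harmonic measure, and the corona problem*, Ark. Mat. **23** (1985), 281–314.
8. B. M. NewDelman, *Homogeneous subsets of a Lipschitz graph and the corona theorem*, Publ. Mat. **55** (2011), 93–121.
9. X. Tolsa, *Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calderón–Zygmund Theory*, Birkhäuser, 2014.
10. N. Th. Varopoulos, *The Helson–Szegő theorem and $A_p$-functions for Brownian motion and several variables*, J. Funct. Anal. **39** (1980), 85–121.
11. A. G. Vitushkin, *The analytic capacity of sets in problems of approximation theory*, Russian Math. Surveys **22** (1967), 139–200.
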